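\documentclass[amsmath,amssymb,10pt]{revtex4}
\allowdisplaybreaks
\begin{document}

\title{{\bf Strong decays of $X(3872)$ to $\chi_{cJ}\pi^0$ as a hadronic molecule with an unspecified wave function}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The widths $\Gamma_J$ of $X(3872)\to\chi_{cJ}\pi^0$ are studied for a $D\bar D^*$ molecule without choosing a wave function, a form factor or a binding potential. For a wide class of spin-symmetric interactions we sum the rescattering of the charmed mesons to all orders, and we show that the three amplitudes are averages of known functions over one positive measure. If the ratio of the isovector to the isoscalar wave function is at least $0.2$ and the transition radius is at most $1$~fm, then $2.1\le\Gamma_0/\Gamma_1\le3.3$. We also obtain $2\sqrt{\Gamma_0/2.765}+\sqrt{\Gamma_2/1.062}\le3.08\sqrt{\Gamma_1}$. The leading spin-symmetry breaking of the $\chi_{cJ}$ vertices cancels in this relation, and with the recent Belle and Belle~II data it gives $\Gamma_1/\Gamma(J/\psi\pi^+\pi^-)\ge0.83\pm0.25$. For a $2^{-+}$ molecule we find $1.5\le\Gamma_0/\Gamma_1\le5.7$ at one loop, in place of the published value of about $77$.
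\end{abstract}

\maketitle

\section{Introduction}

The $X(3872)$ was discovered by the Belle Collaboration in 2003~\cite{Choi}, and LHCb has since established $J^{PC}=1^{++}$~\cite{LHCbJP}. Its mass lies at the $D^0\bar D^{*0}$ threshold and its decays violate isospin strongly. The ratio of its couplings to $J/\psi\rho^0$ and $J/\psi\omega$ is $R_X=0.29\pm0.04$ according to LHCb~\cite{LHCbRX} and $0.26\pm0.03$ in a dispersive analysis~\cite{Dias}. Both features suggest a $D\bar D^*$ molecule.

Dubynskiy and Voloshin proposed the widths $\Gamma_J=\Gamma(X\to\chi_{cJ}\pi^0)$ as a probe of its structure~\cite{DV}. In the heavy quark limit they found $\Gamma_0:\Gamma_1:\Gamma_2=4p_0^3:3p_1^3:5p_2^3$ for a molecule, with $p_J$ the pion momenta. Harada and Ma considered the assignment $2^{-+}$, which was then still open. They obtained $\Gamma_1/\Gamma_0\simeq0.013$ and suggested this ratio as a signature of a molecule~\cite{HM}.

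For the physical state, the corrections to the heavy quark limit are not parametrically small, since the $D^*$--$D$ splitting is $40\%$ of the pion energy. So far they have been evaluated one model at a time. These models include a factorized effective theory~\cite{FM}, point-like triangle loops~\cite{Mehen,Jia}, covariant loops with form factors~\cite{Dong,Wu} and an extended Friedrichs scheme~\cite{Zhou}. Their values of $\Gamma_0/\Gamma_1$ range from $1.2$ to $3.7$, and light-cone sum rules give $4.27^{+1.59}_{-0.88}$~\cite{Aliev}. The work closest to ours is that of Mehen~\cite{Mehen}, who wrote the triangle loop as a convolution with the zero-range wave function. He found that the ratios become unstable when the neutral and charged loops nearly cancel.

Recently, Belle and Belle~II reported the first evidence for the $\chi_{c0}\pi^0$ mode and the limit $\Gamma_0/\Gamma_1>2.6$~\cite{Belle26}. The $\chi_{c1}\pi^0$ mode had been observed by BESIII~\cite{BES}. To use these data one has to know which ratios the molecular mechanism can produce at all.

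In this paper we bound these ratios for a whole class of wave functions, vertices and potentials at once. We write
\begin{equation}
|X\rangle=\psi_n(r)\,|D^0\bar D^{*0}+{\rm c.c.}\rangle+\psi_c(r)\,|D^+D^{*-}+{\rm c.c.}\rangle ,\qquad \psi_\pm=\frac{\psi_n\pm\psi_c}{\sqrt2},
\end{equation}
where $r$ is the separation of the mesons, $\psi_+$ is the isoscalar component and $\psi_-$ is the isovector one. Only two numbers characterizing these functions enter the result. One is a lower limit $\rho$ on $\psi_-/\psi_+$, which generalizes the tangent of the isospin mixing angle. The other is an upper limit on the transition radius $R$ defined below.

We find $2.1\le\Gamma_0/\Gamma_1\le3.3$ for $\rho\ge0.2$ and $R\le1$~fm. This ratio therefore tests the decay mechanism and says little about the wave function. We also find an inequality among the three widths which is more stable against spin-symmetry breaking than any of the separate ratios. To our knowledge neither result has been given before. Both are exact statements within the effective theory of Sec.~\ref{sec:theory}, not theorems of QCD. We do not treat absolute widths or radiative decays.

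Section~\ref{sec:theory} defines the framework and establishes the positivity properties that we need. The bounds are derived in Sec.~\ref{sec:decay}. Section~\ref{sec:num} gives the numerical results and the comparison with data, and Sec.~\ref{sec:concl} concludes. Two calculations are placed in the appendices.

\section{The theoretical approach}
\label{sec:theory}

We label the $S$-wave meson pairs by the total spins of the heavy and of the light quarks, $|S_HS_l\rangle_J$. With a suitable choice of phases the standard decomposition~\cite{Voloshin,Bondar} reads
\begin{gather}
|D\bar D^*\rangle_{1^{++}}=|11\rangle_1,\qquad |D^*\bar D^*\rangle_{2^{++}}=|11\rangle_2,\nonumber\\
|D\bar D\rangle_{0^{++}}=\tfrac{\sqrt3}{2}|11\rangle_0+\tfrac12|00\rangle_0,\qquad
|D^*\bar D^*\rangle_{0^{++}}=-\tfrac12|11\rangle_0+\tfrac{\sqrt3}{2}|00\rangle_0 .
\label{spin}
\end{gather}
Energies are measured from $m_X$. The nonrelativistic Hamiltonian of the $1^{++}$ channel is
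\begin{equation}
H=-\frac{\nabla^2}{M}+B+\delta\,P_c+V_+P_++V_-P_- .
\label{H}
\end{equation}
Here $M\simeq m_X/2$, $B>0$ is the binding energy and $\delta\simeq8.2$~MeV is the distance between the charged and neutral thresholds. The operators $P_c$, $P_+$ and $P_-$ project on the charged, isoscalar and isovector channels.

With $\Delta=m_{D^*}-m_D$, spin symmetry of the potentials and Eq.~(\ref{spin}) give for $J=1,2,0$
\begin{equation}
H_1=H,\qquad H_2=H+\Delta,\qquad
H_0=\begin{pmatrix}H-\frac12\Delta&-\frac{\sqrt3}{2}\Delta\\[2pt]-\frac{\sqrt3}{2}\Delta&H'+\frac12\Delta\end{pmatrix}.
\label{HJ}
\end{equation}
The matrix acts on $(|11\rangle_0,|00\rangle_0)$, and $H'$ contains the potentials $V'_\pm$ of the channel $S_l=0$. We take $H'=H$ until Sec.~\ref{sec:breaking}.

Our class of models is defined by four conditions.
\begin{enumerate}
\item[(i)] $V_\pm=U_\pm(r)-K_\pm$. The $U_\pm$ are bounded central potentials of any sign and shape. The $K_\pm$ are bounded, symmetric and rotationally invariant operators with non-negative kernels, for example attractive separable forces. The isoscalar channel is the more attractive one, in the sense that $V_--V_+$ maps non-negative functions to non-negative functions.
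\item[(ii)] The wave function $\Psi=(\psi_n,\psi_c)$ obeys
\begin{equation}
H\Psi=s .
\label{source}
\end{equation}
Either $s=0$ and $\Psi$ is the non-degenerate ground state of $H$, or $H$ is strictly positive and $s(r)$ is a source with $s_n\ge s_c\ge0$.
\item[(iii)] Each $\chi_{cJ}$ couples to the isoscalar state $|11\rangle_J$ through the same function $v(r)\ge0$. As in the triangle-loop calculations, we work to first order in $v$.
\item[(iv)] The pion is emitted from one of the mesons through the leading heavy meson chiral coupling.
\end{enumerate}
We call $s=0$ the pure molecule. In that case the mesons rescatter after the emission through the same force that binds the $X$. The choice $V_\pm=0$, $s=(g_n,g_c)\Phi(r)$ gives the usual triangle loop with an $XD\bar D^*$ vertex function $\Phi\ge0$. Gaussian, monopole and dipole form factors are all non-negative in coordinate space. Intermediate cases describe a state bound partly by a compact core. We take $v$ and $s$ to be square integrable, and point-like vertices are reached as limits.

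The property on which everything rests is that $e^{-tH}$ preserves the cone
\begin{equation}
{\cal C}=\{f:\ f_n\ge f_c\ge0\}=\{f:\ f_+\ge f_-\ge0\}.
\end{equation}
We prove this by the standard Perron--Frobenius argument~\cite{RS}, applied in two bases. In the isospin basis, the off-diagonal element of $H$ is $-\delta/2$. In the charge basis it is $-(V_--V_+)/2$. In either basis, therefore, $H=H_d-W$, where $H_d$ is a diagonal Schr\"odinger operator with a local potential and $W$ is bounded and preserves non-negativity. The kernel of $e^{-tH_d}$ is non-negative by the Trotter formula, so every term in the Dyson series in $W$ preserves non-negativity. Hence $e^{-tH}$ preserves both the set $f_n,f_c\ge0$ and the set $f_+,f_-\ge0$. Their intersection is ${\cal C}$.

It follows that $\Psi\in{\cal C}$. For $s\neq0$ this is clear from $\Psi=\int_0^\infty dt\,e^{-tH}s$. For $s=0$, the cone spans the Hilbert space, so some $f\in{\cal C}$ has $\langle\Psi|f\rangle\ne0$. Then $e^{-tH}f\to\langle\Psi|f\rangle\Psi$ as $t\to\infty$, and $\Psi\in{\cal C}$ after a choice of sign. We can thus introduce a number $\rho$ such that
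\begin{equation}
\rho\,\psi_+(r)\le\psi_-(r)\le\psi_+(r)\quad\mbox{for all } r,\qquad 0\le\rho\le1 .
\label{rho}
\end{equation}
The unstable ratios of Ref.~\cite{Mehen} arise for $g_c>g_n$. Such a wave function lies outside ${\cal C}$, and no potential satisfying (i) has it as its ground state.

\section{Strong decays of $X(3872)$}
\label{sec:decay}

\subsection{Amplitudes of the $X(3872)\to\chi_{cJ}\pi^0$ decays}

Let $\epsilon_J=m_X-m_{\chi_{cJ}}$. To first order in $v$, the meson-pair component of $\chi_{cJ}$ is $(H_J+\epsilon_J)^{-1}v$. We denote its projection on $|11\rangle_J$ by $\phi_J$. From Eq.~(\ref{HJ}),
\begin{equation}
\phi_0=\Big[\frac{3/4}{H+\epsilon_0-\Delta}+\frac{1/4}{H+\epsilon_0+\Delta}\Big]v,\qquad
\phi_1=\frac{1}{H+\epsilon_1}\,v,\qquad
\phi_2=\frac{1}{H+\epsilon_2+\Delta}\,v .
\label{phi}
\end{equation}
The operator for the emission of a $\pi^0$ with momentum ${\bf p}$ is proportional to
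\begin{equation}
\tau\,{\bf p}\cdot\big(\boldsymbol\sigma_1e^{-i{\bf p}\cdot{\bf r}/2}+\boldsymbol\sigma_2e^{i{\bf p}\cdot{\bf r}/2}\big),
\label{op}
\end{equation}
where $\boldsymbol\sigma_{1,2}$ act on the light spins, and $\tau=+1$ for the neutral pair and $-1$ for the charged pair. Between $S$-wave states it reduces to $2\tau\,{\bf p}\cdot{\bf S}_l\,j_0(pr/2)$, with $j_0(z)=\sin z/z$.

This operator conserves $S_H$, so only $\phi_J$ contributes. The total strength $S_l^2=2$ is shared among $J=0,1,2$ as $\frac23,\frac12,\frac56$, which are the weights $4:3:5$ of Ref.~\cite{DV}. Therefore
\begin{equation}
\Gamma_J\propto(4,3,5)_J\;m_{\chi_{cJ}}\,p_J^3\,|A_J|^2,\qquad
A_J=\int d^3r\;\phi_J\cdot\tau\Psi\;j_0(q_Jr),\qquad q_J=\frac{p_J}{2}.
\label{amp}
\end{equation}

We use $m_X=3871.64$~MeV, $m_{\chi_{cJ}}=3414.71,\ 3510.67,\ 3556.17$~MeV, $\Delta=142.01$~MeV and $m_{\pi^0}=134.98$~MeV~\cite{PDG}. Then $p_J=410.7,\ 319.1,\ 273.5$~MeV, and
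\begin{equation}
\frac{\Gamma_0}{\Gamma_1}=2.765\,\Big|\frac{A_0}{A_1}\Big|^2,\qquad
\frac{\Gamma_2}{\Gamma_1}=1.062\,\Big|\frac{A_2}{A_1}\Big|^2 .
\label{kin}
\end{equation}

Next we write each resolvent in Eq.~(\ref{phi}) as an integral over Euclidean time. With $f_t=e^{-tH}v$ and $x=\epsilon_1t$,
\begin{equation}
\phi_J=\int_0^\infty dt\,e^{-x}\,w_J(x)\,f_t,\qquad
w_0=\tfrac34e^{ax}+\tfrac14e^{-cx},\qquad w_1=1,\qquad w_2=e^{-bx},
\label{weights}
\end{equation}
where
\begin{equation}
a=\frac{\epsilon_1-\epsilon_0+\Delta}{\epsilon_1}=0.1276,\qquad
b=\frac{\epsilon_2+\Delta-\epsilon_1}{\epsilon_1}=0.2674,\qquad
c=\frac{\epsilon_0+\Delta-\epsilon_1}{\epsilon_1}=0.6593 .
\end{equation}

We compare the transition density $n_t$ with the ordinary overlap density $o_t$,
\begin{equation}
n_t=f_t\cdot\tau\Psi=f_+\psi_-+f_-\psi_+,\qquad o_t=f_t\cdot\Psi=f_+\psi_++f_-\psi_- ,
\end{equation}
where $f_\pm$ are the isospin components of $f_t$. Since $f_t\in{\cal C}$, Eq.~(\ref{rho}) gives
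\begin{equation}
o_t-n_t=(f_+-f_-)(\psi_+-\psi_-)\ge0,\qquad
n_t-\rho\,o_t=f_+(\psi_--\rho\psi_+)+f_-(\psi_+-\rho\psi_-)\ge0 .
\end{equation}
The integrated overlap $m(t)=\int d^3r\,o_t$ is non-negative, and Eq.~(\ref{source}) implies
\begin{equation}
\frac{dm}{dt}=-\langle f_t|s\rangle\le0 .
\end{equation}
For the pure molecule $m$ is constant.

We may now regard $e^{-x}n_t(r)\,dx\,d^3r$, normalized to unity, as a probability measure, and denote its averages by $\langle\cdots\rangle$. Up to a common factor,
\begin{equation}
A_J=\big\langle w_J(x)\,j_0(q_Jr)\big\rangle .
\label{main}
\end{equation}
The distribution of $x$ is proportional to $e^{-x}k(x)$, with
\begin{equation}
\rho\,m(x)\le k(x)\le m(x),\qquad m(x)\ \mbox{non-increasing}.
\label{k}
\end{equation}
Equations~(\ref{main}) and (\ref{k}) hold to all orders in $V_\pm$, $\Delta$ and $\delta$. All the dependence on the model is contained in the measure, and the measure is the same for the three decays.

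Two earlier results are special cases. A point-like neutral triangle loop with $B\to0$ has $k\propto x^{-1/2}$. With $j_0\to1$ this gives $\Gamma_0/\Gamma_1=2.75$ and $\Gamma_2/\Gamma_1=0.84$, in agreement with the ratios $3.2:1.2:1$ of Ref.~\cite{Mehen}. A constant $k$ gives $A_J$ equal to the simple energy denominators of Ref.~\cite{FM}, apart from recoil terms. A neutral pure molecule has a constant $k$ for every potential, so rescattering turns the first result into the second.

\subsection{Bounds without the recoil factor}
\label{sec:soft}

We first put $j_0=1$, so that $A_1=1$ and $A_J=\langle w_J\rangle$. Besides the two ratios we consider
\begin{equation}
\Sigma=\frac{2|A_0|+|A_2|}{3|A_1|}
=\frac13\Bigg[2\sqrt{\frac{\Gamma_0}{2.765\,\Gamma_1}}+\sqrt{\frac{\Gamma_2}{1.062\,\Gamma_1}}\;\Bigg].
\label{Sigma}
\end{equation}
In this limit $\Sigma=\langle g\rangle$, with $g=(2w_0+w_2)/3$. The reason for choosing this combination is given in Sec.~\ref{sec:breaking}.

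Several bounds follow from positivity alone. The convex functions $w_0$ and $g$ have the minima $0.9776$ at $x=0.69$ and $0.8852$ at $x\simeq2.0$. Moreover $w_2\le1$, and $w_0\ge e^{(3a-c)x/4}\ge w_2$. Hence
\begin{equation}
A_0\ge0.977,\qquad \Sigma\ge0.885,\qquad A_2\le1,\qquad A_2\le A_0 .
\label{easy}
\end{equation}
The minimum of $w_0$ is close to one because the $\chi_{c1}$--$\chi_{c0}$ splitting, $96$~MeV, almost compensates the shift $\Delta/2=71$~MeV of the mean threshold.

The opposite bounds need Eq.~(\ref{k}), and we obtain them by the method used for Markov's moment problem~\cite{KN}. Suppose that $w(x)-\lambda$ is non-positive for $x<x_0$ and non-negative for $x>x_0$. In the first region $k\ge\rho\,m(x_0)$, and in the second $k\le m(x_0)$. Therefore
\begin{equation}
\int_0^\infty dx\,e^{-x}k\,(w-\lambda)\le m(x_0)\Big[\rho\int_0^{x_0}+\int_{x_0}^\infty\Big]dx\,e^{-x}(w-\lambda).
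\label{markov}
\end{equation}
Define $T_w(x)=\int_x^\infty dy\,e^{-y}w(y)$. The right-hand side vanishes, and so $\langle w\rangle\le\lambda$, when
\begin{equation}
\lambda=w(x_0)=\frac{\rho\,T_w(0)+(1-\rho)\,T_w(x_0)}{\rho+(1-\rho)\,e^{-x_0}} .
\label{lambda}
\end{equation}
The sign condition holds for $w=w_0$ with $\lambda\ge1$, by convexity, and for $w=-w_2$, by monotonicity. The required integrals are
\begin{equation}
T_{w_0}=0.8597\,e^{-0.8724x}+0.1507\,e^{-1.6593x},\qquad T_{w_2}=0.7890\,e^{-1.2674x}.
\end{equation}
Solving Eq.~(\ref{lambda}) and rounding outward, we obtain
\begin{align}
\rho=0.2:&\quad \langle w_0\rangle\le w_0^{\max}=1.061\ \ (x_0=2.30),&&\langle w_2\rangle\ge w_2^{\min}=0.666\ \ (x_0=1.52),\nonumber\\
\rho=0.1:&\quad \langle w_0\rangle\le w_0^{\max}=1.097\ \ (x_0=2.66),&&\langle w_2\rangle\ge w_2^{\min}=0.608\ \ (x_0=1.86).
\label{numbers}
\end{align}
The dependence on $\rho$ is weak. Even $\rho=0.01$ gives $\langle w_0\rangle\le1.291$, with $x_0=4.15$.

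The function $g$ starts at $g(0)=1$, stays below one up to $x_0=4.54$, and exceeds one afterwards. For $w=g$ and $\lambda=1$, the bracket in Eq.~(\ref{markov}) equals $-0.0634\rho+0.0011(1-\rho)$. We conclude that
\begin{equation}
2A_0+A_2\le3A_1\qquad\mbox{whenever }\rho\ge0.018 .
\label{sumrule}
\end{equation}
The coefficient $3$ cannot be lowered. Indeed, adding a large positive constant to $V_\pm$ at fixed $\Psi$ keeps $s$ in ${\cal C}$ and concentrates the measure at $x=0$. The numbers in Eq.~(\ref{numbers}) are optimal under the constraint (\ref{k}), where step functions attain them. We have not shown that a Hamiltonian attains them.

For the pure molecule $m$ is constant, and more can be said. Write $y^+=\max(y,0)$. Then $\langle w\rangle\le\lambda$ for any function $w$ such that
\begin{equation}
\rho\,[T_w(0)-\lambda]+(1-\rho)\int_0^\infty dx\,e^{-x}(w-\lambda)^+\le0 .
\end{equation}
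We apply this with $\rho=0.2$ to $w_2$, $g$ and $-g$. The integrands are nonzero for $x<0.47$, for $x\notin[0.30,4.07]$ and for $x\in[0.95,3.16]$, respectively. The result is
\begin{equation}
\langle w_2\rangle\le0.883,\qquad 0.912\le\langle g\rangle\le0.964\qquad(s=0,\ \rho=0.2).
\label{pure}
\end{equation}

\subsection{Bounds with the recoil factor}
\label{sec:recoil}

The factor $j_0(q_Jr)$ differs among the three decays. We control it without expanding in $q_J$, using only the radius of the $X\to\chi_{c1}$ transition density,
\begin{equation}
R^2=\langle r^2\rangle=\frac{\int d^3r\,r^2\,\phi_1\cdot\tau\Psi}{\int d^3r\,\phi_1\cdot\tau\Psi},\qquad
\nu=\frac{q_1^2R^2}{6}=0.109\,\Big(\frac{R}{\rm fm}\Big)^2 .
\label{radius}
\end{equation}
Put $z=q_1r$, $D_J=1-j_0(q_Jr)$ and $\beta_J=p_J^2/p_1^2$, so that $\beta_0=1.656$ and $\beta_2=0.734$. Appendix~\ref{app:j0} proves that, for all $r$,
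\begin{equation}
D_J\le\frac{\beta_Jz^2}{6},\qquad D_0\le\beta_0D_1,\qquad
[j_0(q_2r)]^+\le1-\beta_2D_1,\qquad [j_0(q_0r)]^+\le1-\tfrac65u ,
\label{jineq}
\end{equation}
where $u=(D_1-z^2/36)^+$.

Let $d=\langle D_1\rangle$. Then $A_1=1-d$ with $0\le d\le\nu$, and $\langle u\rangle\ge(d-\nu/6)^+$. We insert Eq.~(\ref{jineq}) into Eq.~(\ref{main}) and obtain
\begin{align}
A_0&\le w_0^{\max}-1.172\,(d-\nu/6)^+,\label{r1}\\
A_0&\ge0.977\,(1-\beta_0d)-0.218\,(w_0^{\max}-0.977),\label{r2}\\
w_2^{\min}-\beta_2\nu\le A_2&\le1-\beta_2d,\label{r3}\\
2A_0+A_2&\le3\langle g\rangle-2.89\,(d-\nu/6)^+ .\label{r4}
\end{align}
Equation~(\ref{r1}) uses $w_0\ge0.977$. For Eq.~(\ref{r2}) we split $w_0=0.977+(w_0-0.977)$ and use $j_0\ge-0.218$ in the second term. Equation~(\ref{r3}) uses $0\le w_2\le1$. Equation~(\ref{r4}) uses $u\le D_1$ and the fact that the convex function $\frac{12}{5}w_0+\beta_2w_2$ has the minimum $2.894$, at $x\simeq1.5$.

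After division by $A_1=1-d$, each bound is monotonic in $d$ on $[0,\nu/6]$ and on $[\nu/6,\nu]$. It is therefore enough to evaluate it at $d=0$, $\nu/6$ and $\nu$. For $\rho=0.2$ and $R\le1$~fm this gives
\begin{equation}
0.877\le\frac{A_0}{A_1}\le1.081,\qquad 0.585\le\frac{A_2}{A_1}\le1.033,\qquad \Sigma\le1.025 .
\label{final}
\end{equation}
The last bound needs only $\langle g\rangle\le1$ and $A_0,A_2>0$, so it holds for $\rho=0.1$ as well.

\subsection{Corrections to the vertices and potentials}
\label{sec:breaking}

So far spin symmetry has been broken only by the physical masses. We now relax the conditions in three ways.

{\it Spin dependence of the $\chi_{cJ}$ vertices.} At order $1/m_c$ the symmetry is broken by the chromomagnetic operator, which is a vector in heavy-spin space. Between states with $S_H=1$ and light angular momentum $j=1$, the only scalar that it can form is ${\bf S}_H\cdot{\bf j}$. Its values for $J=0,1,2$ are $-2,-1,1$. The combination $2A_0-3A_1+A_2$ annihilates both this pattern and a constant, as in the Land\'e interval rule. First-order spin dependence of the vertices, or of the potentials acting in the $\chi_{cJ}$, thus cancels in it. What remains is the product of this breaking with the mass splittings.

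For the vertices we can bound the remainder. Their general first-order form is
\begin{equation}
v_0=[1-\eta(r)]\,v,\qquad v_1=v,\qquad v_2=[1+2\eta(r)]\,v,
\end{equation}
together with a coupling $\zeta(r)\,v$ of $\chi_{c0}$ to $|00\rangle_0$. By Eq.~(\ref{spin}), the last term enters $\phi_0$ with the weight $\frac{\sqrt3}{4}(e^{ax}-e^{-cx})=(w_0-e^{-cx})/\sqrt3$. Since $e^{-tH}$ preserves non-negativity, the isospin components of $e^{-tH}(\eta v)$ are bounded in modulus by those of $\eta_{\max}f_t$, where $\eta_{\max}=\sup|\eta|$. The same holds for $\zeta$. Without the recoil factor, and for $\rho=0.2$, we therefore have
\begin{equation}
|\delta\Sigma|\le\frac23\Big[\eta_{\max}\langle w_0-w_2\rangle+\frac{\zeta_{\max}}{\sqrt3}\langle w_0-e^{-cx}\rangle\Big]\le0.27\,(\eta_{\max}+\zeta_{\max}).
\label{protected}
\end{equation}
Here we used Eq.~(\ref{numbers}) and Jensen's inequality $\langle e^{-cx}\rangle\ge\langle w_2\rangle^{c/b}\ge0.367$. For example, a constant $\eta=0.1$ changes $\Gamma_2/\Gamma_0$ by a factor $1.8$, whereas it changes $\Sigma$ by less than $0.03$.

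{\it A contact term.} The spin-symmetric $\chi_{cJ}D^{(*)}\bar D^{(*)}\pi$ contact interaction of Ref.~\cite{FM} adds the same real constant to all $A_J$. If the constant is positive, it moves the amplitude ratios towards one, and Eq.~(\ref{final}) stays valid. For either sign it drops out of $2A_0+A_2-3A_1$. For the pure molecule with $\rho=0.2$ and $R\le1$~fm, Eqs.~(\ref{pure}) and (\ref{r4}) give
\begin{equation}
2A_0+A_2-3A_1\le3\,(0.964-1)+0.592\,\nu<0 .
\label{contact}
\end{equation}
In this case $\Sigma<1$ for every contact term which does not reverse the sign of $A_0$ or $A_2$.

{\it The potential in the channel $S_l=0$.} Let $V'_\pm=U'_\pm-K'_\pm$, with $0\le K'_\pm\le K_\pm$ and $U'_\pm\ge U_\pm-U_s$ for a constant $U_s\ge0$. In the isospin basis the kernels then obey $0\le e^{-tH'}\le e^{tU_s}e^{-tH}$. The expansion of $e^{-tH_0}$ in the off-diagonal element of Eq.~(\ref{HJ}) has positive coefficients. Hence $w_0$ is replaced by a function of $x$ and $r$ which lies between the zeroth term, $e^{-0.0692x}$, and the weight obtained for $H'=H-U_s$.

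For $U_s=0$ the upper weight is the original $w_0$. Our upper bounds used only the positive part of $j_0$, so those on $\Gamma_0/\Gamma_1$ and $\Sigma$ hold for an arbitrarily repulsive $V'-V$. (A negative $A_0$ is harmless, since $A_0\ge-0.218\,w_0^{\max}$.) For $U_s=50$~MeV the upper weight is $0.675\,e^{0.167x}+0.325\,e^{-0.560x}$. Equation~(\ref{lambda}) with $\rho=0.2$, applied to this weight and to the lower one, gives $0.891\le A_0\le1.085$ without the recoil factor.

\subsection{Decays of a molecule with negative parity}

Although $X(3872)$ has positive parity, a nearby $2^{-+}$ state is still discussed~\cite{Nakamura}, and it is natural to ask whether the suppression found in Ref.~\cite{HM} would identify a molecule. We take the nonrelativistic form of that model. It consists of a $P$-wave Gaussian vertex with couplings $g_n\ge g_c\ge0$, point-like $\chi_{cJ}$ vertices and no rescattering. Appendix~\ref{app:P} shows that
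\begin{equation}
1.5\le\frac{\Gamma_0}{\Gamma_1}\le5.7\qquad(J^{PC}=2^{-+})
\label{negative}
\end{equation}
for every size parameter and every such pair of couplings. Reference~\cite{HM} gives about $77$.

The likely origin of the difference lies in two coupling constants. In the normalization of the Lagrangian printed there, spin symmetry requires
\begin{equation}
g_{\chi_{c1}D^*D}=2\sqrt2\,g_1\sqrt{m_{\chi_{c1}}m_Dm_{D^*}},\qquad
g_{D^*D^*\pi}=\frac{g_{D^*D\pi}}{2\sqrt{m_Dm_{D^*}}}.
\end{equation}
Each is twice the value used in Ref.~\cite{HM}. Both multiply the $\chi_{c1}$ amplitude and neither enters the $\chi_{c0}$ amplitude. The resulting factor $16$ changes $77$ to $4.8$, which lies inside Eq.~(\ref{negative}).

\section{Numerical results and discussions}
\label{sec:num}

\subsection{Input parameters}

The measured $R_X$ probes the isospin content at short distances~\cite{Gamermann}. In contact theories it is identified with $(g_n-g_c)/(g_n+g_c)$~\cite{Jia}. For a triangle-loop model, or for a separable force with one form factor $\Phi\ge0$, the components of the wave function are
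\begin{equation}
\psi_n=g_n\Big(-\frac{\nabla^2}{M}+B\Big)^{-1}\Phi,\qquad
\psi_c=g_c\Big(-\frac{\nabla^2}{M}+B+\delta\Big)^{-1}\Phi .
\end{equation}
The second Yukawa kernel is smaller than the first, so $\psi_c/\psi_n\le g_c/g_n$ at every $r$. In these models Eq.~(\ref{rho}) holds with $\rho=R_X$. For a general potential a lower limit on $\rho$ is an assumption. We take $\rho=0.2$, which is two standard deviations below the result of Ref.~\cite{Dias}, and we show $\rho=0.1$ for comparison.

The radius $R$ is not the size of $X(3872)$. The function $\phi_1$ falls off over the distance $(M\epsilon_1)^{-1/2}=0.24$~fm, so $R$ is set by this length and by the size of the $\chi_{c1}$ vertex. The point-like neutral loop has $R=0.33$~fm. We allow values up to $1$~fm.

\subsection{Ratios of the partial widths}

Table~\ref{tab} collects the bounds that follow from Eqs.~(\ref{kin}), (\ref{easy}), (\ref{numbers}) and (\ref{r1})--(\ref{r4}).

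\begin{table}[h]
\caption{\label{tab} Bounds valid for all models satisfying (i)--(iv) with $H'=H$. The limits are rounded outward.}
\begin{tabular}{lcccc}
\hline\hline
 & \multicolumn{2}{c}{$\rho=0.2$} & \multicolumn{2}{c}{$\rho=0.1$}\\
 & \quad $R\to0$\quad & \quad $R\le1$~fm\quad & \quad $R\to0$\quad & \quad $R\le1$~fm\quad\\
\hline
$\Gamma_0/\Gamma_1$ & $2.63-3.12$ & $2.13-3.23$ & $2.63-3.33$ & $2.08-3.46$\\
$\Gamma_2/\Gamma_1$ & $0.47-1.07$ & $0.36-1.14$ & $0.39-1.07$ & $0.29-1.14$\\
$\Gamma_0/\Gamma_2$ & $\ge2.60$ & $\ge1.88$ & $\ge2.60$ & $\ge1.84$\\
$\Sigma$ & $0.885-1$ & $0.78-1.025$ & $0.885-1$ & $0.75-1.025$\\
\hline\hline
\end{tabular}
\end{table}

The ratios of Ref.~\cite{DV}, the leading-order ratios $4.76:1.57:1$ of Ref.~\cite{FM} and the ratios $3.2:1.2:1$ of Ref.~\cite{Mehen} lie within the bounds for $R\le1$~fm. The values $\Gamma_0/\Gamma_1=1.2$~\cite{Zhou}, $1.65-1.77$~\cite{Wu} and $3.7$~\cite{Dong} do not. The central values of Ref.~\cite{Aliev} correspond to $\Sigma=1.36$. This does not mean that those calculations are wrong, since they contain quark exchange, covariant form factors or other ingredients outside our conditions. It means that within our class their results cannot be reached by varying the wave function, the cutoffs or the binding energy.

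\subsection{Comparison with the data}

Let $r_J=\Gamma_J/\Gamma(X\to J/\psi\pi^+\pi^-)$. The measurements are
\begin{align}
&r_0=2.3\pm0.8\pm0.4,\quad r_1=0.3\pm0.2\pm0.1,\quad r_2=1.0\pm0.4\pm0.2 &&\mbox{Belle and Belle II~\cite{Belle26}},\nonumber\\
&r_1=0.88^{+0.33}_{-0.27}\pm0.10 &&\mbox{BESIII~\cite{BES}}.
\end{align}
Combining our upper bound with the $90\%$ limit of Ref.~\cite{Belle26} leaves the window
\begin{equation}
2.6<\Gamma_0/\Gamma_1\le3.23 .
\end{equation}
The bound $\Sigma\le1.025$ turns the measured $r_0$ and $r_2$ into a lower limit on $r_1$,
\begin{equation}
r_1\ge\Bigg[\frac{2\sqrt{r_0/2.765}+\sqrt{r_2/1.062}}{3.075}\Bigg]^2=0.83\pm0.25 .
\end{equation}
The error is experimental and is propagated linearly without correlations. This limit agrees with BESIII and lies $1.6$ standard deviations above the Belle and Belle~II value. The central values of the latter experiment give $\Sigma=1.7$. If they persist, no model in our class can describe them. Equations~(\ref{protected}) and (\ref{contact}) show that moderate spin dependence of the $\chi_{cJ}$ vertices or a spin-symmetric contact term would not help either.

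Several effects are not covered by the bounds. A deviation of $g_{D^*D^*\pi}/g_{D^*D\pi}$ from its symmetric value by a factor $\xi$ multiplies $A_1$ by $\xi$ and leaves $A_0$ and $A_2$ unchanged. It is not removed in $\Sigma$, so a precise measurement of $\Sigma$ would constrain this ratio of couplings. We have also omitted $D$ waves, spin-breaking contact terms, higher orders in $v$ and the $D^*$ width. The kinetic masses of $D$ and $D^*$ were taken to be equal, as were the neutral and charged values of $\Delta$. Finally, a charmonium core whose source changes sign is not included in condition (ii).

\section{Conclusion}
\label{sec:concl}

We have studied the decays $X(3872)\to\chi_{cJ}\pi^0$ for a class of molecular models which contains both the nonrelativistic triangle loops and their completion by rescattering. In all of them the three amplitudes are averages of fixed functions over a common positive measure. For $\rho\ge0.2$ and $R\le1$~fm this restricts $\Gamma_0/\Gamma_1$ to the range $2.1-3.3$, whatever the potentials, form factors and binding energy are.

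The combination $\Sigma$ of Eq.~(\ref{Sigma}) cannot exceed $1.025$, and first-order spin-symmetry breaking of the $\chi_{cJ}$ vertices cancels in it. With the present data it requires a $\chi_{c1}\pi^0$ rate at least comparable to the BESIII value. A better measurement of this rate will therefore test the whole class at once.

For a $2^{-+}$ molecule, spin symmetry gives $\Gamma_0/\Gamma_1$ between $1.5$ and $5.7$ at one loop. A strong suppression of the $\chi_{c1}\pi^0$ mode is thus not a signature of a molecule of either parity.

\appendix

\section{Inequalities for the recoil factor}
\label{app:j0}

Let $D(z)=1-j_0(z)$, so that $0\le D\le1.218$ and $D_J=D(\sqrt{\beta_J}\,z)$. The derivative of $D(z)/z^2$ has the sign of $3\sin z-z(2+\cos z)$. This is negative for $z>0$, because
\begin{equation}
\frac{d}{dz}\Big[z-\frac{3\sin z}{2+\cos z}\Big]=\frac{(1-\cos z)^2}{(2+\cos z)^2}\ge0 .
\end{equation}
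Thus $D(z)/z^2$ decreases from $1/6$, which gives $D_J\le\beta_Jz^2/6$, $D_0\le\beta_0D_1$ and $D_2\ge\beta_2D_1$. Since $\beta_2D_1<1$, the first three inequalities of Eq.~(\ref{jineq}) follow.

For the fourth it is enough to show that
\begin{equation}
Y\equiv\tfrac65D_1-\min(D_0,1)\le\frac{z^2}{30}.
\end{equation}
We distinguish three regions.

For $z^2\le7$, the Taylor bounds for the sine give $D_1\le z^2/6-z^4/120+z^6/5040$ and $D_0\ge\beta_0z^2/6-\beta_0^2z^4/120$. The last expression never exceeds $5/6$, so it is also a lower bound for $\min(D_0,1)$. Then
\begin{equation}
Y\le z^2\,(-0.076+0.0129\,z^2+0.00024\,z^4)\le0.027\,z^2 .
\end{equation}

For $\sqrt7\le z\le4.88$ we have $\pi<\sqrt{\beta_0}\,z<2\pi$. Hence $D_0\ge1$ and $Y=\frac15-\frac65j_0(z)$. If $z\le\pi$, then $Y\le1/5<7/30$. If $z\ge\pi$, then $-j_0(z)\le1-\pi/z$, and it suffices that $z^2/30+6\pi/(5z)\ge7/5$. The left-hand side has the minimum $(18\pi)^{2/3}/10=1.47$.

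For $z\ge4.88$ we have $\min(D_0,1)\ge1-1/6.28$, and therefore $Y\le0.63<4.88^2/30$.

\section{Amplitudes for $J^{PC}=2^{-+}$}
\label{app:P}

The wave function in the channel $\alpha=n,c$ is
\begin{equation}
g_\alpha X^{ik}\,|Z_i\rangle\,\frac{k_k\,e^{-k^2/\Lambda^2}}{k^2+\gamma_\alpha^2},\qquad \gamma_n^2=MB,\qquad\gamma_c^2=M(B+\delta),
\end{equation}
where $X^{ik}$ is symmetric and traceless. For $C=+$ in a $P$ wave, the $D\bar D^*$ spin state is $|Z_i\rangle=(|i_H0_l\rangle+|0_Hi_l\rangle)/\sqrt2$ in Cartesian notation~\cite{Bondar}.

Only the part of Eq.~(\ref{op}) that is odd in ${\bf r}$ contributes. It contains ${\bf p}\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)$, which interchanges $S_l=0$ and $S_l=1$. With ${\bf n}={\bf p}/p$ and $y_i=X^{ik}n_k$, it produces the spin state
\begin{equation}
y_in_j\,\big(|i_Hj_l\rangle+\delta_{ij}|00\rangle\big).
\end{equation}
The $J=0$ part is proportional to $|11\rangle_0+\sqrt3\,|00\rangle_0=\sqrt3\,|D\bar D\rangle+|D^*\bar D^*\rangle$. The opposite relative sign would give no $D\bar D$ component. It belongs to the orthogonal initial state $D^*\bar D^*$, which a one-body operator cannot turn into $D\bar D$, and this fixes the sign.

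For $X^{ik}X^{ik*}=1$, the angular averages of $|{\bf y}|^2$ and $|{\bf y}\cdot{\bf n}|^2$ are $1/3$ and $2/15$. The $J=0$ and $J=1$ parts of $y_in_j$ then have the weights $2/45$ and $1/10$. Using Eq.~(\ref{spin}) for the $\chi_{c0}$ vertex, we obtain
\begin{equation}
\frac{\Gamma_0}{\Gamma_1}=\frac49\,\frac{m_{\chi_{c0}}}{m_{\chi_{c1}}}\Big(\frac{p_0}{p_1}\Big)^5Q^2=1.526\,Q^2,\qquad
Q=\frac{\frac32F(\epsilon_0-\Delta,q_0)-\frac12F(\epsilon_0+\Delta,q_0)}{F(\epsilon_1,q_1)} ,
\end{equation}
where
\begin{equation}
q_iF(\epsilon,q)=\sum_\alpha\tau_\alpha g_\alpha\int\frac{d^3k}{\pi^{3/2}}\,
\frac{k_i\,e^{-k^2/\Lambda^2}}{(k^2+\gamma_\alpha^2)\,[({\bf k}-{\bf q})^2+\gamma_\alpha^2+M\epsilon]} .
\end{equation}

We introduce Schwinger parameters $t'-t$ and $t$ for the two denominators and find
\begin{equation}
F(\epsilon,q)=\int_0^\infty dt\;t\,e^{-tM\epsilon}\int_t^\infty dt'\,
\frac{g_ne^{-t'\gamma_n^2}-g_ce^{-t'\gamma_c^2}}{(t'+\Lambda^{-2})^{5/2}}\;e^{-\theta q^2t},\qquad
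\theta=1-\frac{t}{t'+\Lambda^{-2}}\in[0,1].
\end{equation}
The integrand is non-negative. Writing $F(\epsilon)=F(\epsilon,0)$, we have $F(\epsilon+q^2/M)\le F(\epsilon,q)\le F(\epsilon)$, and $F(\epsilon)$ is decreasing. At $q=0$ the inner integral decreases with $t$, and the rescaling $t\to t/\epsilon$ shows that $\epsilon^2F(\epsilon)$ is non-decreasing.

In the numerator of $Q$ the factor $\frac32e^{-tM(\epsilon_0-\Delta)}-\frac12e^{-tM(\epsilon_0+\Delta)}$ is at least $e^{-tM(\epsilon_0-\Delta)}$. With $M=1936$~MeV, and energies in MeV, the numerator therefore lies between $F(336.7)$ and $\frac32F(314.9)-\frac12F(598.9)$. The denominator lies between $F(374.1)$ and $F(361.0)$. Consequently
\begin{equation}
1\le Q\le\frac32\Big(\frac{374.1}{314.9}\Big)^2-\frac12\Big(\frac{374.1}{598.9}\Big)^2=1.922 ,
\end{equation}
which proves Eq.~(\ref{negative}).

\begin{thebibliography}{99}
\bibitem{Choi} S.~K.~Choi {\it et al.} (Belle), Phys. Rev. Lett. {\bf 91}, 262001 (2003).
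\bibitem{LHCbJP} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 110}, 222001 (2013).
\bibitem{LHCbRX} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 108}, L011103 (2023).
\bibitem{Dias} J.~M.~Dias {\it et al.}, Phys. Rev. D {\bf 111}, 014031 (2025).
\bibitem{DV} S.~Dubynskiy and M.~B.~Voloshin, Phys. Rev. D {\bf 77}, 014013 (2008).
\bibitem{HM} M.~Harada and Y.-L.~Ma, arXiv:1010.3607.
\bibitem{FM} S.~Fleming and T.~Mehen, Phys. Rev. D {\bf 78}, 094019 (2008).
\bibitem{Mehen} T.~Mehen, Phys. Rev. D {\bf 92}, 034019 (2015).
\bibitem{Jia} Z.-S.~Jia, G.~Li and Z.-H.~Zhang, arXiv:2507.16618.
\bibitem{Dong} Y.~Dong, A.~Faessler, T.~Gutsche, S.~Kovalenko and V.~E.~Lyubovitskij, Phys. Rev. D {\bf 79}, 094013 (2009); ratios as tabulated in Ref.~\cite{Aliev}.
\bibitem{Wu} Q.~Wu, D.-Y.~Chen and T.~Matsuki, Eur. Phys. J. C {\bf 81}, 193 (2021).
\bibitem{Zhou} Z.-Y.~Zhou, M.-T.~Yu and Z.~Xiao, Phys. Rev. D {\bf 100}, 094025 (2019).
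\bibitem{Aliev} T.~M.~Aliev, S.~Bilmis and M.~Savci, arXiv:2612.50683.
\bibitem{Belle26} M.~Abumusabh {\it et al.} (Belle and Belle II), arXiv:2606.24578.
\bibitem{BES} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. {\bf 122}, 202001 (2019).
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Lett. B {\bf 604}, 69 (2004); Phys. Rev. D {\bf 84}, 031502 (2011).
\bibitem{Bondar} A.~E.~Bondar, A.~Garmash, A.~I.~Milstein, R.~Mizuk and M.~B.~Voloshin, Phys. Rev. D {\bf 84}, 054010 (2011).
\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics}, Vol.~IV (Academic Press, 1978), Sec.~XIII.12.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{KN} M.~G.~Krein and A.~A.~Nudel'man, {\it The Markov Moment Problem and Extremal Problems} (American Mathematical Society, 1977).
\bibitem{Nakamura} S.~X.~Nakamura, arXiv:2602.19165.
\bibitem{Gamermann} D.~Gamermann, J.~Nieves, E.~Oset and E.~Ruiz Arriola, Phys. Rev. D {\bf 81}, 014029 (2010).
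\end{thebibliography}

\end{document}
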